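\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[all]{xy}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Le}[Th]{Lemma}
\newtheorem{Cr}[Th]{Corollary}
\newtheorem{Prop}[Th]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\hC}{\widehat{C}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\SG}{S/\!/G}
\DeclareMathOperator*{\hocolim}{hocolim}

\begin{document}

\title[Rational injectivity of the Farrell--Jones assembly map]{Rational injectivity of the Farrell--Jones assembly map in non-connective $K$-theory.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

Let $G$ be a discrete group, and write $M_\Q$ for $M\otimes\Q$. By a theorem of L\"uck \cite{Lu}, the rationalized assembly map for the algebraic $K$-theory of $\Z[G]$ has the form
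\begin{equation}\label{eq:alpha}
\alpha_n:\ \bigoplus_{(C)}\ \bigoplus_{\substack{s+t=n\\ t\geq-1}}
H_s(Z_GC;\Q)\otimes_{\Q[W_GC]}\theta_CK_t(\Z[C])_\Q\longrightarrow K_n(\Z[G])_\Q .
\end{equation}
Here $(C)$ runs through the conjugacy classes of finite cyclic subgroups, $Z_GC$ is the centralizer, $W_GC=N_GC/Z_GC$, and the idempotent $\theta_C$ removes the part induced from proper subgroups of $C$. The conjecture of Farrell and Jones \cite{FJ} predicts that $\alpha_n$ is bijective.

B\"okstedt, Hsiang and Madsen \cite{BHM} proved that $\alpha_n$ is injective on the summands with $C=1$ if the homology groups of $G$ are finitely generated. L\"uck, Reich, Rognes and Varisco \cite{LRRV} extended this to all summands with $t\geq 0$. They assume, in all degrees, conditions of the following two kinds.
\begin{itemize}
\item[$(A_n)$] For every $g\in G$ of finite order and every $s\leq n+1$, the group $H_s(Z_G(g);\Z)$ is finitely generated.
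\item[$(B_n)$] If $m<\infty$ is the order of an element of $G$, and $t$ is odd with $3\leq t\leq n$, then the following map is injective:
\begin{equation}\label{eq:B}
K_t(\Z[\zeta_m])_\Q\longrightarrow\prod_pK_t(\Z_p\otimes\Z[\zeta_m];\Z_p)_\Q .
\end{equation}
\end{itemize}
The first condition holds for all $n$ if $G$ has a classifying space for proper actions of finite type. The second is a weak form of the Leopoldt--Schneider conjecture. It is expected to hold always, and it is empty for $n\leq 2$.

The theorem of \cite{LRRV} concerns connective $K$-theory and leaves open what happens to the summands with $t=-1$. These do occur, since $\theta_CK_{-1}(\Z[C])_\Q\neq0$ whenever two different primes divide $|C|$. Through the homology of the centralizers they contribute to finiteness obstructions, to Whitehead groups and to the higher $K$-groups. Topological cyclic homology at a prime $p$ misses them, because $K_{-1}(\Z_p[C])=0$.

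In this paper we settle the remaining case, without any additional hypothesis. We prove (Theorem \ref{th:main})
\[
(A_n)\text{ and }(B_n)\quad\Longrightarrow\quad\text{\emph{the whole map $\alpha_n$ is injective.}}
\]
For the summands with $t=-1$ only $(A_n)$ is needed (Theorem \ref{th:neg}). Thus in degrees $n\leq2$ no conjecture from number theory enters. In higher degrees we do not remove $(B_n)$ in general, although it can be checked in many cases.

The method is to combine a Frobenius argument at each prime with descent to $\Q$. The cyclotomic trace provides a higher analogue $\Gamma_p$ of the integral group logarithm of Oliver and Taylor \cite{Ol,Ta}. It is related to the Dennis trace by
\[
(1-\psi_p)\circ\tr\simeq B\circ\Gamma_p ,
\]
where $\psi_p$ raises conjugacy classes to the $p$th power and $B$ is Connes' operator. On classes of finite order divisible by $p$ the operator $1-\psi_p$ can be inverted, and $B$ is rationally zero. Hence the Dennis trace of $K_*(\Z_p[G])$ vanishes there. The Dennis trace of $K_*(\Q[G])$, on the other hand, has rational coefficients. Comparing the two at an element of order $m$ gives a secondary invariant with coefficients in $(\prod_{p\mid m}\Q_p)/\Q$, and this invariant detects $K_{-1}$.

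In degree zero, Frobenius arguments for the vanishing of traces are due to Linnell \cite{Li}, and Berrick and Hesselholt \cite{BH} derived such results from the cyclotomic trace. The description of $K_{-1}$ by characters on $p$-singular classes rests on Carter's work \cite{Ca}; see also \cite{Le}. For $t=0$ we use the Dennis trace as in \cite{LR}. For $t\geq1$ we follow the strategy of \cite{BHM,LRRV}, and we include the argument because we need it one degree at a time.

Section 1 treats the coefficient systems, that is, the $K$-groups of finite groups. Section 2 contains the proof of the main theorem, first for the $K_{-1}$-part and then for the connective part. In Section 3 we give unconditional applications, to outer automorphism groups of free groups and to Thompson's group $T$.

\section{The case of finite groups.}

For $m>1$ put $O_m=\prod_{p\mid m}\Z_p$ and $F_m=\prod_{p\mid m}\Q_p$, and embed $\Q$ diagonally in $F_m$. For a finite group $H$ let $D(H)$ be the space of conjugation invariant functions $f$ on $H\setminus\{1\}$ with
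\[
f(h)\in F_{|h|}/\Q ,
\]
where $|h|$ is the order of $h$.

By a \emph{Mackey functor} we mean a Mackey functor in $\Q$-vector spaces on the category of finite groups and injective homomorphisms, as in \cite{Lu}. Examples are $H\mapsto K_t(\Z[H])_\Q$, and $D$ with the usual formulae for induction and restriction of class functions. Our first aim is the following description of $K_{-1}$.

\begin{Th}\label{th:fin}
Evaluation of characters defines an injective morphism of Mackey functors
\[
\delta:K_{-1}(\Z[H])_\Q\longrightarrow D(H).
\]
\end{Th}

We begin by collecting the classical facts to be used.

\begin{Prop}\label{prop:class}
Let $H$ be a finite group and let $N>1$ be a multiple of $|H|$.
\begin{enumerate}
\item[(i)] $K_t(\Z[H])=0$ for $t\leq-2$. The square of rings $\Z$, $\Z[\frac1N]$, $O_N$, $F_N$ induces a cartesian square of $K$-theory spectra of group rings of $H$. Its boundary map gives an exact sequence
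\begin{multline*}
K_0(\Z[\tfrac1N][H])\oplus\bigoplus_{p\mid N}K_0(\Z_p[H])\longrightarrow\bigoplus_{p\mid N}K_0(\Q_p[H])\\
\xrightarrow{\ \partial\ }K_{-1}(\Z[H])\longrightarrow0 .
\end{multline*}
\item[(ii)] An element of $K_0(\Q_p[H])_\Q$ comes from $K_0(\Z_p[H])_\Q$ if and only if its character vanishes on all elements of order divisible by $p$.
\item[(iii)] A class function $f:H\to\Q$ with $f(h^a)=f(h)$ for all $a$ prime to $|H|$ is a rational linear combination of permutation characters.
\item[(iv)] $K_0(\Z[H])_\Q=\Q$, generated by the free module, and $K_t(\Z[H])_\Q=0$ for even $t>0$. If $H$ is cyclic and $t\geq1$, then $K_t(\Z[H])_\Q$ embeds in $\bigoplus_{d\mid|H|}K_t(\Z[\zeta_d])_\Q$.
\item[(v)] For all $t$, the space $K_t(\Z[H])_\Q$ is generated by induction from cyclic subgroups.
\end{enumerate}
\end{Prop}

\begin{proof}
For (i) see \cite{Ca}. For (ii) and (iii) see \cite[\S16.2 and \S13.1]{Se}. Statements (iv) and (v) combine theorems of Swan, Bass, Borel and Kuku; see \cite{Ku}.
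\end{proof}

\begin{proof}[Proof of Theorem \ref{th:fin}]
Let $y=(y_p)\in\bigoplus_{p\mid N}K_0(\Q_p[H])_\Q$, and let $\chi_p$ be the character of $y_p$. Put
\begin{equation}\label{eq:delta}
\delta(\partial y)(h)=(\chi_p(h))_{p\mid|h|}\in F_{|h|}/\Q .
\end{equation}
Projective $\Z[\frac1N][H]$-modules have rational characters. So $\delta$ is well defined by parts (i) and (ii) of Proposition \ref{prop:class}. It does not change when $N$ is replaced by a multiple. It commutes with induction and restriction, because $\partial$ and the formation of characters do.

Suppose that $\delta(\partial y)=0$. For every $h\neq1$ there is then a number $f(h)\in\Q$ with $\chi_p(h)=f(h)$ for all $p$ dividing $|h|$. Put $f(1)=0$.

The values of $\chi_p$ lie in the subfield $\Q(\zeta_{|H|})$ of $\overline{\Q_p}$. For $a$ prime to $|H|$, the automorphism $\zeta_{|H|}\mapsto\zeta_{|H|}^a$ of this field sends $\chi_p(h)$ to $\chi_p(h^a)$. If $p$ divides $|h|$, then $\chi_p(h)$ is rational and hence fixed. Therefore $f(h^a)=f(h)$.

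By (iii), $f$ is the character of some $w\in K_0(\Z[\frac1N][H])_\Q$. For every $p\mid N$ the character of $y_p-w$ vanishes on the elements of order divisible by $p$. By (ii), $y_p-w$ comes from $K_0(\Z_p[H])_\Q$. Hence $\partial y=0$.
\end{proof}

Next we explain how injectivity passes from coefficients to homology. Let $G$ be any group, and let $\F$ be the category of $G$-sets $G/H$ with $H$ finite. Through induction, a Mackey functor $M$ defines a covariant functor on $\F$. We write $H_s(\F;M)$ for the derived functors of its colimit.

Let $\theta_H$ be the idempotent of the rational Burnside ring of $H$ whose mark is $1$ at $H$ and $0$ at all proper subgroups. Then $\theta_HM(H)$ is a complement in $M(H)$ to the sum of the images of induction from proper subgroups. Put $W_GH=N_GH/(H\cdot Z_GH)$. The structure theorem for rational Mackey functors \cite[\S\S2 and 5]{Lu} says that induction defines an isomorphism
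\begin{equation}\label{eq:mackey}
\bigoplus_{(H)}H_s(Z_GH;\Q)\otimes_{\Q[W_GH]}\theta_HM(H)\ \cong\ H_s(\F;M).
\end{equation}
The sum runs over the conjugacy classes of finite subgroups, and the isomorphism is natural in $M$.

\begin{Le}\label{le:mackey}
Let $M=K_t(\Z[-])_\Q$, and let $M\to M_i$ be a family of morphisms of Mackey functors. Suppose that $M(C)\to\prod_iM_i(C)$ is injective for every finite cyclic $C\leq G$. Then $H_s(\F;M)\to\prod_iH_s(\F;M_i)$ is injective for all $s$.
\end{Le}

\begin{proof}
By Proposition \ref{prop:class} (v), $\theta_HM(H)=0$ unless $H$ is cyclic. So for every finite $H\leq G$ the maps $\theta_HM(H)\to\theta_HM_i(H)$ are jointly injective. Joint injectivity is preserved by tensoring with a free module, hence also by tensoring with a projective module. As $W_GH$ is finite, every $\Q[W_GH]$-module is projective. Now apply \eqref{eq:mackey}.
\end{proof}

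\section{The case of groups with homologically finite centralizers.}

Throughout this section $n\geq-1$ is fixed and $G$ satisfies $(A_n)$. For $n<-1$ the source of $\alpha_n$ is zero.

We consider functors $E$ from $G$-sets to the $\infty$-category of spectra. The assembly map of such a functor is
\[
\A(E):=\hocolim_{G/H\in\F}E(G/H)\longrightarrow E(G/G).
\]
For a $G$-set $S$ let $\SG$ be the action groupoid. Let $K(R[\SG])$ be its non-connective $K$-theory with coefficients in $R$ \cite{DL}. For $S=G/H$ this is $K(R[H])$. Put
\[
\K(S)=K(\Z[\SG])_\Q .
\]
Then $\alpha_n$ is the map $\pi_n\A(\K)\to\pi_n\K(G/G)$.

We denote Postnikov truncations by $\tau_{\leq t}$. Since $\A$ preserves cofibre sequences, there are exact sequences
\begin{equation}\label{eq:post}
H_{n-t}(\F;\pi_tE)\xrightarrow{\ \iota\ }\pi_n\A(\tau_{\leq t}E)\longrightarrow\pi_n\A(\tau_{\leq t-1}E),
\end{equation}
natural in $E$. For $x\in\pi_n\A(\K)$ let $x_{\leq t}$ be its image in $\pi_n\A(\tau_{\leq t}\K)$. By Proposition \ref{prop:class} (i) we have $x_{\leq-2}=0$, and
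\[
x_{\leq-1}\in H_{n+1}(\F;K_{-1}(\Z[-])_\Q)
\]
is the component of $x$ in the summands of \eqref{eq:alpha} with $t=-1$. Since $\A$ preserves connectivity, $x_{\leq n}=0$ implies $x=0$.

We call $E$ \emph{$t$-admissible} if its assembly map is injective on $\pi_n$ and the map $\iota$ in \eqref{eq:post} is injective.

\begin{Le}\label{le:detect}
Let $\K\to E_i$ be natural transformations to $t$-admissible functors, such that
\[
H_{n-t}(\F;\pi_t\K)\longrightarrow\prod_iH_{n-t}(\F;\pi_tE_i)
\]
is injective. If $x\in\ker\alpha_n$ and $x_{\leq t-1}=0$, then $x_{\leq t}=0$.
\end{Le}

\begin{proof}
Write $x_{\leq t}=\iota(y)$. The image of $x$ in $\pi_n\A(E_i)$ lies in the kernel of the assembly map of $E_i$, so it is zero. Hence the image of $y$ in $H_{n-t}(\F;\pi_tE_i)$ lies in the kernel of $\iota$, so it is zero too. This holds for all $i$, and therefore $y=0$.
\end{proof}

Our admissible functors will be built from chains on free loop spaces. We regard the singular chain complex $C(Y;R)$ of a space $Y$ as a spectrum, and put
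\[
C(Y)=C(Y;\Z),\qquad \hC_p(Y)=(C(Y)^\wedge_p)_\Q .
\]
There is a natural map $C(Y;\Q_p)\to\hC_p(Y)$.

\begin{Le}\label{le:compl}
Suppose that every component of $Y$ has finitely generated integral homology in degrees $\leq s$.
\begin{enumerate}
\item[(i)] The map $H_s(Y;\Q_p)\to\pi_s\hC_p(Y)$ is injective. It is bijective if $Y$ has finitely many components.
\item[(ii)] The cokernel of $H_s(Y;\Z)\to\pi_s(C(Y)^\wedge_p)$ is $p$-divisible.
\end{enumerate}
\end{Le}

\begin{proof}
There is an exact sequence
\[
0\to\mathrm{Ext}(\Z/p^\infty,H_sY)\to\pi_s(C(Y)^\wedge_p)\to\mathrm{Hom}(\Z/p^\infty,H_{s-1}Y)\to0 .
\]
The last term is zero, because $H_{s-1}Y$ is a direct sum of finitely generated groups. So the cokernel in (ii) is $\mathrm{Ext}(\Z[\frac1p],H_sY)$, which is $p$-divisible.

If $Y$ has finitely many components, the sequence gives $\pi_s(C(Y)^\wedge_p)=H_sY\otimes\Z_p$. In general, an element of $H_s(Y;\Q_p)$ is supported on a finite union $Y'$ of components. Injectivity follows by applying the projection $C(Y)\to C(Y')$.
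\end{proof}

Let $L(S)$ be the free loop space of the classifying space of $\SG$. The circle group $\T$ acts on it by rotation. The components of $L(G/G)$ correspond to the conjugacy classes $[g]$ of $G$. Let $L_g(S)\subseteq L(S)$ be the preimage of the component of $[g]$. There is the standard natural equivalence
\begin{equation}\label{eq:loops}
L_g(S)\simeq(S^g)_{hZ_G(g)} .
\end{equation}
In particular $L_g(G/G)\simeq BZ_G(g)$.

If $H$ is finite, then $L(G/H)$ is a finite union of classifying spaces of finite groups. Thus $L(G/H)$ and $L(G/H)_{h\T}$ have finitely generated homology in each degree. For these spaces, and for unions of their components, $\hC_p$ agrees with $C(-;\Q_p)$.

For a $\T$-space $Y$ let $B:\Sigma C(Y_{h\T})\to C(Y)$ be the $\T$-transfer. It is part of the Gysin sequence
\[
H_{s-1}(Y_{h\T})\xrightarrow{\ B\ }H_s(Y)\longrightarrow H_s(Y_{h\T}).
\]

\begin{Le}\label{le:loops}
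Let $g\in G$ have finite order, and put $Y=L_g(G/G)$.
\begin{enumerate}
\item[(i)] The $\T$-map $\hocolim_\F L_g(G/H)\to Y$ is an equivalence.
\item[(ii)] $H_s(Y_{h\T};\Z)$ is finitely generated for $s\leq n+1$.
\item[(iii)] $B:H_{s-1}(Y_{h\T};\Q)\to H_s(Y;\Q)$ is zero for all $s$.
\end{enumerate}
\end{Le}

\begin{proof}
The functor $S\mapsto S^g$ on $\F$ is corepresented by $G/\langle g\rangle$. Its homotopy colimit is therefore contractible, and (i) follows from \eqref{eq:loops}.

Statement (ii) follows from $(A_n)$ and the Serre spectral sequence of $Y\to Y_{h\T}\to B\T$.

The $\T$-orbit of the loop $g$ represents $g\in Z_G(g)=\pi_1Y$. So $\pi_1(Y_{h\T})=Z_G(g)/\langle g\rangle$. Since $\langle g\rangle$ is finite, the composite
\[
Y\to Y_{h\T}\to B(Z_G(g)/\langle g\rangle)
\]
is a rational homology isomorphism. Hence $H_s(Y;\Q)\to H_s(Y_{h\T};\Q)$ is injective, and the Gysin sequence gives (iii).
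\end{proof}

For a commutative ring $R$, the Hochschild complex of $R[\SG]$ over $R$ is $C(L(S);R)$. So the Dennis trace is a map
\[
\tr:K(R[\SG])\longrightarrow C(L(S);R),
\]
natural in $R$ and $S$. Let $\psi_p:L(S)\to L(S)$ be precomposition with the $p$th power map of the circle. It sends $L_g(S)$ to $L_{g^p}(S)$. The following is the higher logarithm mentioned in the introduction.

\begin{Prop}\label{prop:log}
For every prime $p$ there is a natural transformation
\[
\Gamma_p:K(\Z_p[\SG])_\Q\longrightarrow\Sigma\hC_p(L(S)_{h\T})
\]
and a natural homotopy $(1-\psi_p)\circ\tr\simeq B\circ\Gamma_p$ of maps to $\hC_p(L(S))$.
\end{Prop}

\begin{proof}
Let $\Sph$ be the sphere spectrum and $\Sph_p$ its $p$-completion. By \cite[Theorem 5.17]{BHM}, see also \cite[\S IV.3]{NS}, there is after $p$-completion a cartesian square
\begin{equation}\label{eq:bhm}
\vcenter{\xymatrix{
TC(\Sph[\SG])\ar[r]\ar[d] & \Sigma\,\Sigma^\infty_+L(S)_{h\T}\ar[d]^{\text{transfer}}\\
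\Sigma^\infty_+L(S)\ar[r]^{1-\psi_p} & \Sigma^\infty_+L(S).
}}
\end{equation}
Its left column is the canonical map to $THH(\Sph[\SG])=\Sigma^\infty_+L(S)$. The square is constructed from the cyclic nerve and its edgewise subdivisions, so it is natural in the groupoid.

Replacing $\Sph$ by $\Sph_p$ does not change the $p$-completions of $THH$ and $TC$. Thus the cyclotomic trace \cite{BHM,BGT} maps $K(\Sph_p[\SG])$ to the upper left corner. Following it by the left column and the Hurewicz map gives the composite
\[
K(\Sph_p[\SG])\to K(\Z_p[\SG])\xrightarrow{\ \tr\ }C(L(S);\Z_p)\to C(L(S))^\wedge_p .
\]

A map of connective ring spectra which is bijective on $\pi_0$ and a rational equivalence induces a rational equivalence in $K$-theory (\cite[Proposition 2.2]{Wa}, and \cite[Theorem 9.53]{BGT} in non-positive degrees). Hence $K(\Sph_p[\SG])_\Q\simeq K(\Z_p[\SG])_\Q$. Define $\Gamma_p$ by this equivalence, the cyclotomic trace, the top row of \eqref{eq:bhm} and the Hurewicz map. The square provides the homotopy.
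\end{proof}

We now treat the layer $t=-1$ and the layers $t\geq0$ in turn.

\subsection{The $K_{-1}$-part.}

\begin{Th}\label{th:neg}
If $G$ satisfies $(A_n)$, then $x_{\leq-1}=0$ for every $x\in\ker\alpha_n$.
\end{Th}

The proof has three steps. In the first two we fix an element $c\in G$ of finite order $m>1$.

\subsubsection{Step 1. Inverting $1-\psi_p$.}

Let $p$ divide $m$. Let $R_p$ be the set of conjugacy classes $[g]$ such that $g^{p^j}$ is conjugate to $c$ for some $j\geq0$. Because $p\mid m$, such an element $g$ has order exactly $mp^j$. So $j=j(g)$ is unique. Put
\[
L_{R_p}(S)=\coprod_{[g]\in R_p}L_g(S),\qquad V_{c,p}(S)=\Sigma\hC_p(L_{R_p}(S)_{h\T}).
\]
Define a natural map $\sigma:C(L(S))\to C(L_c(S))$ as follows. On the summand of $[g]\in R_p$ it is $\psi_p^{\,j(g)}$, and on all other summands it is zero. If $\pr_c$ is the projection onto the summand of $[c]$, then
\begin{equation}\label{eq:sigma}
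\sigma\circ(1-\psi_p)=\pr_c .
\end{equation}
We check this on the summand of each class $[g]$.
\begin{itemize}
\item If $[g]\notin R_p$, then $[g^p]\notin R_p$, and both sides are zero.
\item If $j(g)\geq1$, then $j(g^p)=j(g)-1$, and both sides are zero.
\item If $[g]=[c]$, then $g^p$ has order $m/p$, so $[g^p]\notin R_p$. Both sides are the identity.
\end{itemize}

The transfer $B$ respects the decomposition by conjugacy classes. Let
\[
b_p:V_{c,p}(S)\longrightarrow\hC_p(L_c(S))
\]
be the map induced by $\sigma\circ B$. Let $\Gamma_{c,p}$ be $\Gamma_p$ followed by the projection to $V_{c,p}$. Proposition \ref{prop:log} and \eqref{eq:sigma} give a natural homotopy
\begin{equation}\label{eq:factor}
\pr_c\circ\tr\ \simeq\ b_p\circ\Gamma_{c,p}:\ K(\Z_p[\SG])_\Q\longrightarrow\hC_p(L_c(S)).
\end{equation}

\begin{Le}\label{le:zero}
For $S=G/G$ and $s\leq n+1$, the map $b_p$ is zero on $\pi_s$.
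\end{Le}

\begin{proof}
The set $R_p$ may be infinite, so the completion needs some care. Put $Y=L_{R_p}(G/G)_{h\T}$. The map in question is the rationalization of a homomorphism
\[
\pi_{s-1}(C(Y)^\wedge_p)\longrightarrow\pi_s(C(BZ_G(c))^\wedge_p)=H_s(Z_G(c);\Z)\otimes\Z_p .
\]
Let $\Lambda$ be the quotient of the target by its torsion subgroup. By $(A_n)$ it is a free $\Z_p$-module of finite rank.

By Lemma \ref{le:loops} (iii), the composite homomorphism to $\Lambda$ vanishes on the image of $H_{s-1}(Y;\Z)$. By Lemmas \ref{le:loops} (ii) and \ref{le:compl} (ii), it therefore factors through a $p$-divisible group. Since $\Lambda$ has no non-zero $p$-divisible subgroup, the composite is zero.
\end{proof}

Together with \eqref{eq:factor} and Lemma \ref{le:compl} (i), this extends the vanishing statement of Proposition \ref{prop:class} (ii) to higher degrees and infinite groups.

\begin{Cr}
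If $p$ divides the order of $c$ and $s\leq n+1$, then the component
\[
K_s(\Z_p[G])\longrightarrow H_s(Z_G(c);\Q_p)
\]
of the Dennis trace is zero.
\end{Cr}

\subsubsection{Step 2. Descent to $\Q$.}

Let $P_c(S)$ be the homotopy pullback of the diagram
\begin{equation}\label{eq:P}
\prod_{p\mid m}V_{c,p}(S)\xrightarrow{\ (b_p)\ }\prod_{p\mid m}\hC_p(L_c(S))\longleftarrow C(L_c(S);\Q).
\end{equation}
The diagram
\begin{equation}\label{eq:arith}
K(O_m[\SG])_\Q\longrightarrow K(F_m[\SG])_\Q\longleftarrow K(\Q[\SG])_\Q
\end{equation}
maps naturally to \eqref{eq:P}, by $(\Gamma_{c,p})_p$ on the left and by $\pr_c\circ\tr$ in the middle and on the right. The left square commutes by \eqref{eq:factor}. The right square commutes because the Dennis trace is natural in the coefficient ring. As $\K(S)$ maps to the pullback of \eqref{eq:arith}, we obtain a natural transformation
\[
\K\longrightarrow P_c .
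\]

Put $V=\prod_{p\mid m}V_{c,p}$, and let $U$ be the cofibre of the right hand map in \eqref{eq:P}. Then there is a fibre sequence $P_c\to V\to U$.

Let $H$ be finite. The spectrum $V(G/H)$ has no homotopy in degrees $\leq0$. The components of $L_c(G/H)$ are rationally acyclic, so $U(G/H)$ is concentrated in degree $0$. Hence $\pi_tP_c(G/H)=0$ for $t<-1$, and
\begin{equation}\label{eq:pi}
\pi_{-1}P_c(G/H)\cong\pi_0U(G/H)=H_0(L_c(G/H);F_m/\Q).
\end{equation}

\begin{Prop}\label{prop:P}
The functor $P_c$ is $(-1)$-admissible.
\end{Prop}

\begin{proof}
Since $\tau_{\leq-2}P_c$ vanishes on $\F$, the map $\iota$ is an isomorphism. It remains to study the assembly map.

Define $V^0$, $U^0$ and $P^0$ like $V$, $U$ and $P_c$, with $C(-;\Q_p)$ in place of $\hC_p$. The natural map $P^0\to P_c$ is an equivalence on $\F$.

The assembly map of $P^0$ is an equivalence. This follows from Lemma \ref{le:loops} (i), because chains, homotopy orbits, direct sums and finite limits of spectra all commute with homotopy colimits. So the assembly map of $P_c$ is identified with $P^0(G/G)\to P_c(G/G)$.

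Evaluating at $G/G$ we get a commutative diagram with exact rows:
\[
\xymatrix@C=0.7cm{
 & \pi_{n+1}U^0\ar[r]\ar[d]^{u} & \pi_nP^0\ar[r]\ar[d] & \pi_nV^0\ar[d]^{v}\\
\pi_{n+1}V\ar[r]^{0} & \pi_{n+1}U\ar[r] & \pi_nP_c\ar[r] & \pi_nV .
}
\]
The lower left map is zero by Lemma \ref{le:zero}. The map $v$ is injective by Lemmas \ref{le:loops} (ii) and \ref{le:compl} (i). By $(A_n)$ and Lemma \ref{le:compl} (i), the map $C(BZ_G(c);\Q_p)\to\hC_p(BZ_G(c))$ is bijective on $\pi_s$ for $s\leq n+1$. So $u$ is bijective by the five lemma.

Suppose that $z\in\pi_nP^0$ maps to zero in $\pi_nP_c$. Since $v$ is injective, $z$ is the image of some $z'\in\pi_{n+1}U^0$. Then $u(z')$ comes from $\pi_{n+1}V$, so $u(z')=0$. Hence $z'=0$ and $z=0$.
\end{proof}

\subsubsection{Step 3. Reduction to finite groups.}

\begin{proof}[Proof of Theorem \ref{th:neg}]
Let $c$ run through representatives of the non-trivial conjugacy classes of elements of finite order. For finite $H\leq G$, the components of $L_c(G/H)$ correspond to the classes $[h]$ of $H$ which lie in the $G$-class of $c$. Thus \eqref{eq:pi} gives
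\[
\bigoplus_c\pi_{-1}P_c(G/H)\cong\bigoplus_{[h]\neq[1]}F_{|h|}/\Q .
\]
We identify the right hand side with $D(H)$ by the usual rule which turns the Hattori--Stallings rank of a module into its character: a family $(r_h)$ goes to the function $h\mapsto|Z_H(h)|\,r_{h^{-1}}$. This rule turns the maps induced by morphisms of $\F$ into induction of class functions. So $\bigoplus_c\pi_{-1}P_c\cong D$ as functors on $\F$.

We claim that the resulting map $\pi_{-1}\K\to D$ is $\delta$, up to a universal sign. Fix $H$ and $c$, and let $N$ be a common multiple of $|H|$ and $m$. The diagram of rings $O_N\to F_N\leftarrow\Z[\frac1N]$ maps to the diagram $O_m\to F_m\leftarrow\Q$. So $\K(G/H)\to P_c(G/H)$ is part of a map of cartesian squares, from the square of Proposition \ref{prop:class} (i) to the square defining $P_c(G/H)$.

Boundary maps are natural. Hence, for $y\in K_0(F_N[H])_\Q$, the image of $\partial y$ in \eqref{eq:pi} is the class of $(\pr_c\tr(y_p))_{p\mid m}$. On $K_0$ the Dennis trace is the Hattori--Stallings rank, so this is formula \eqref{eq:delta}. The claim follows.

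By Theorem \ref{th:fin} and Lemma \ref{le:mackey}, the map
\[
H_{n+1}(\F;\pi_{-1}\K)\longrightarrow H_{n+1}(\F;D)=\bigoplus_cH_{n+1}(\F;\pi_{-1}P_c)
\]
is injective. Proposition \ref{prop:P} and Lemma \ref{le:detect} with $t=-1$ finish the proof.
\end{proof}

\subsection{The connective part.}

\begin{Prop}\label{prop:conn}
Let $0\leq t\leq n$. If $t\geq3$ is odd, assume that \eqref{eq:B} is injective for all finite orders $m$ of elements of $G$. If $x\in\ker\alpha_n$ and $x_{\leq t-1}=0$, then $x_{\leq t}=0$.
\end{Prop}

\begin{proof}
First let $t=0$. Put $E(S)=C(L_1(S);\Q)$. Its assembly map is an equivalence by Lemma \ref{le:loops} (i), and on $\F$ it is concentrated in degree $0$. So $E$ is $0$-admissible. By Proposition \ref{prop:class} (iv), the map $\pr_1\circ\tr:\K\to E$ is an isomorphism on $\pi_0$ over $\F$. Hence Lemma \ref{le:detect} applies.

For even $t>0$ the functor $\pi_t\K$ vanishes on $\F$, and there is nothing to prove.

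Now let $t$ be odd. Let $L_f(S)$ be the union of the $L_g(S)$ with $g$ of finite order, and put
\[
E_p(S)=\Sigma\hC_p(L_f(S)_{h\T}).
\]
The logarithm $\Gamma_p$ induces a natural transformation $\K\to E_p$.

We show that $E_p$ is $t$-admissible. By Lemma \ref{le:loops} (i), its assembly map is
\[
\Sigma C(L_f(G/G)_{h\T};\Q_p)\longrightarrow E_p(G/G).
\]
This is injective on $\pi_n$ by Lemmas \ref{le:loops} (ii) and \ref{le:compl} (i). For finite $H$ the components of $Y=L(G/H)$ are rationally acyclic. Therefore the subspace $Y\times_\T S^{2j+1}$ of $Y_{h\T}=Y\times_\T S^\infty$ has rational homology $H_0(Y;\Q)\otimes H_*(\mathbb{CP}^j)$, and similarly for $j=\infty$. It follows that the composite
\[
\Sigma C(Y\times_\T S^{2j+1};\Q_p)\to E_p(G/H)\to\tau_{\leq2j+2}E_p(G/H)
\]
is an equivalence, naturally in $G/H$. Also $\tau_{\leq0}E_p=0$. Thus over $\F$ the map $\tau_{\leq t}E_p\to\tau_{\leq t-1}E_p$ has a section, and so $\iota$ is injective.

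It remains to check the condition on coefficients. For a finite group $H$ put
\[
M_p(H)=\pi_t(TC(\Sph[H])^\wedge_p)_\Q .
\]
This is a Mackey functor, and the cyclotomic trace
\[
K_t(\Z[H])_\Q\cong K_t(\Sph[H])_\Q\longrightarrow M_p(H)
\]
is a morphism of Mackey functors. Indeed, induction and restriction are exact functors between the categories of perfect modules, and the trace is a natural transformation of additive invariants \cite{BGT}.

For $S=G/H$, the two lower terms of \eqref{eq:bhm} are concentrated in degree $0$ after completion and rationalization. As $t\geq1$, the Mayer--Vietoris sequence shows that the top row induces an isomorphism $M_p\cong\pi_tE_p$ of functors on $\F$. It is compatible with the maps from $\pi_t\K$.

Let $C\leq G$ be finite cyclic and $d\mid|C|$. The ring map $\Sph[C]\to\Z_p\otimes\Z[\zeta_d]$ induces
\[
M_p(C)\to TC_t(\Z_p\otimes\Z[\zeta_d];\Z_p)_\Q\cong K_t(\Z_p\otimes\Z[\zeta_d];\Z_p)_\Q .
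\]
Here we use that the $p$-adic cyclotomic trace of a commutative finite $\Z_p$-algebra is an isomorphism in positive degrees \cite{HM}.

The map \eqref{eq:B} with $m=d$ is injective. For $t\geq3$ this is our assumption. For $t=1$ it holds because $K_1(\Z[\zeta_d])$ is the group of units, and this group maps with finite kernel to the $p$-completion of $(\Z_p\otimes\Z[\zeta_d])^\times$. By Proposition \ref{prop:class} (iv), the map $K_t(\Z[C])_\Q\to\prod_pM_p(C)$ is therefore injective. Lemmas \ref{le:mackey} and \ref{le:detect} give $x_{\leq t}=0$.
\end{proof}

The two parts combine to give the main result.

\begin{Th}\label{th:main}
Let $G$ be a group satisfying $(A_n)$ and $(B_n)$. Then the rationalized Farrell--Jones assembly map $\alpha_n$ is injective. In particular, for $n\leq2$ it is injective for every group satisfying $(A_n)$.
\end{Th}

\begin{proof}
Let $x\in\ker\alpha_n$. Theorem \ref{th:neg} gives $x_{\leq-1}=0$. Proposition \ref{prop:conn}, applied for $t=0,\dots,n$, gives $x_{\leq n}=0$. Hence $x=0$.
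\end{proof}

\section{The case of $\mathrm{Out}(\mathsf{F}_r)$ and of Thompson's group.}

Let $\mathsf{F}_r$ be the free group of rank $r$, and let $T$ be Thompson's group of piecewise linear homeomorphisms of the circle. The following statements are unconditional.

\begin{Th}\label{th:ex}
\begin{enumerate}
\item[(i)] For $G=\mathrm{Out}(\mathsf{F}_r)$ the map $\alpha_n$ is injective if $n\leq2$ or $r\leq7$.
\item[(ii)] For $G=T$ the map $\alpha_n$ is injective if $n\leq2$. The subspace of $\mathrm{Wh}(T)_\Q$ generated by the Whitehead groups of the finite subgroups has infinite codimension.
\end{enumerate}
\end{Th}

To verify $(B_n)$ we use the standard argument for regular primes.

\begin{Le}\label{le:reg}
Let $\ell$ be a prime, and let $E$ be a number field containing $\zeta_m$ and $\zeta_{2\ell}$. Suppose that $E$ has only one prime $\lambda$ above $\ell$, and that its class number is prime to $\ell$. Then \eqref{eq:B} is injective for all $t=2i-1\geq3$.
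\end{Le}

\begin{proof}
Let $\Pi$ be the Galois group of the maximal pro-$\ell$ extension of $E$ unramified outside $\ell$. The field $E$ is totally imaginary and has no unramified cyclic extension of degree $\ell$. So an inertia group at $\lambda$ surjects onto the Frattini quotient of $\Pi$, and hence equals $\Pi$.

A $1$-cocycle with values in $\Z_\ell(i)$ defines a homomorphism to the pro-$\ell$ group $\Z_\ell\rtimes(1+2\ell\Z_\ell)$. If it is unramified outside $\ell$, it therefore factors through $\Pi$. Consequently the restriction map
\[
H^1(\mathcal{O}_E[\tfrac1\ell],\Z_\ell(i))\longrightarrow H^1(E_\lambda,\Z_\ell(i))
\]
is injective.

The \'etale Chern class from $K_t(\mathcal{O}_E)$ to the left hand group has finite kernel; see \cite{So} and \cite[VI.8]{We}. Its composite with the restriction map factors through $K_t(\Z_\ell\otimes\mathcal{O}_E;\Z_\ell)$. Finally, $K_t(\Z[\zeta_m])_\Q$ embeds in $K_t(\mathcal{O}_E)_\Q$ by the transfer. So the component of \eqref{eq:B} at $\ell$ is already injective.
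\end{proof}

\begin{proof}[Proof of Theorem \ref{th:ex}]
(i) The spine of outer space is a cocompact classifying space for proper actions of $\mathrm{Out}(\mathsf{F}_r)$. So $(A_n)$ holds for all $n$; see \cite[\S2]{LRRV}. This settles the case $n\leq2$.

Finite subgroups of $\mathrm{Out}(\mathsf{F}_r)$ embed in $GL_r(\Z)$ \cite{BT}. For $r\leq7$, every finite order of an element thus divides one of the numbers $14$, $18$, $20$, $24$, $30$. We apply Lemma \ref{le:reg} with $E=\Q(\zeta_d)$ and
\[
(d,\ell)=(7,7),\ (9,3),\ (20,2),\ (24,2),\ (15,3),
\]
respectively. These five fields have class number one \cite[Chapter 11]{Wash}. In each case $\ell$ generates the units modulo the prime-to-$\ell$ part of $d$, so there is only one prime above $\ell$. Hence $(B_n)$ holds for all $n$.

(ii) Every finite subgroup of $T$ is cyclic, and every order occurs. For such a subgroup $C$ one has $N_TC=Z_TC$ and $Z_TC/C\cong T$. Moreover, $T$ is of type $F_\infty$. For these facts see \cite{GV}. Thus $(A_n)$ holds for all $n$, and $\alpha_n$ is injective for $n\leq2$.

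Since $T$ is perfect, $\mathrm{Wh}(T)_\Q=K_1(\Z[T])_\Q$. The finite subgroups generate the image of the summands of \eqref{eq:alpha} with $s=0$. As $\alpha_1$ is injective, the quotient of $\mathrm{Wh}(T)_\Q$ by this image contains
\[
\bigoplus_{(C)}H_2(T;\Q)\otimes\theta_CK_{-1}(\Z[C])_\Q .
\]
Here $H_2(T;\Q)=\Q^2$ by \cite{GS}.

Let $|C|=m>1$, and apply $\theta_C$ to the rationalized sequence of Proposition \ref{prop:class} (i) with $N=m$. On characters, $\theta_C$ is multiplication by the characteristic function of the set of generators of $C$. So the terms $K_0(\Z_p[C])$ contribute nothing, and $K_0(\Z[\frac1m][C])$ contributes a line. Each term $K_0(\Q_p[C])$ contributes at least a line. Hence $\theta_CK_{-1}(\Z[C])_\Q\neq0$ whenever $m$ is not a prime power. This happens for infinitely many classes $(C)$, so the sum above has infinite dimension.
\end{proof}

\end{document}
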